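\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Large local systems and general type]{Large local systems and Euler characteristics of varieties of general type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Deng and Wang proved that a smooth complex projective $n$-fold $X$ with a large local system satisfies $(-1)^ne(X)\geq 0$.
For local systems with arbitrary reductive monodromy, we show that the inequality is strict if and only if $X$ is of general type.
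We prove the same for extensions of summands of integral variations of Hodge structure, and we show that general type implies strictness for all large local systems in positive characteristic.
A main step is to extend the Popa--Schnell theorem on zeros of one-forms to multivalued one-forms.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth complex projective variety of dimension $n$ and let $k$ be a field.
A representation $\rho:\pi_1(X)\to \GL_N(k)$ is \emph{large} if its pullback to the normalization of every positive-dimensional subvariety has infinite image.
Deng and Wang \cite{DW} proved that $(-1)^ne(X)\geq 0$ whenever such a $\rho$ exists, where $e$ is the topological Euler characteristic.
This settles the Chern--Hopf--Thurston conjecture for aspherical projective manifolds with linear fundamental group.
In \cite[Section 1.2]{DW} they ask when their inequalities are strict.
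We study the following form of that problem.

\begin{question}\label{question}
Suppose that $X$ carries a large representation. Are the following equivalent?
\begin{enumerate}[(A)]
\item $X$ is of general type;
\item $(-1)^ne(X)>0$.
\end{enumerate}
\end{question}

Condition (B) is known for K\"ahler hyperbolic manifolds \cite{Gr}, for varieties with ample cotangent bundle (see \cite{LMW}), and for smooth compact horizontal subvarieties of quotients of period domains \cite[Section 5]{AW}.
Strict inequalities on locally symmetric varieties were obtained recently in \cite{AT,AM}.
If the Albanese map of $X$ is finite, then (A) $\Rightarrow$ (B) follows from the theorem of Popa and Schnell \cite{PS}, by counting the zeros of a general one-form.
Our main result needs no hypothesis on the curvature or on the Albanese map.

\begin{theorem}\label{thm:main}
Let $\rho:\pi_1(X)\to\GL_N(k)$ be large. Then (A) implies (B) in each of the following cases:
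\begin{enumerate}[(1)]
\item $k=\C$ and $\rho$ is a direct sum of irreducible representations;
\item $k$ has positive characteristic;
\item $k=\C$ and the semisimplification of $\rho$ is a direct summand of a polarized integral variation of Hodge structure.
\end{enumerate}
In cases (1) and (3), conditions (A) and (B) are equivalent.
\end{theorem}

The Zariski closure of the image of $\rho$ may have a central torus in case (1), and a unipotent radical in case (3).
So $X$ may contain abelian varieties, or be covered by them, and no condition on the monodromy group alone decides whether (B) holds.

The proof follows Deng and Wang in localizing $e(X)$ at the zeros of a multivalued one-form attached to $\rho$.
Two new facts make the inequality strict.
The first is that there always is a zero.

\begin{theorem}\label{thm:zeros}
Let $X$ be a smooth projective variety of general type and of positive dimension.
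Let $\pi:Y\to X$ be a generically finite surjective morphism from a projective variety.
Then every section of the vector bundle $\pi^*\Omega_X^1$ has a zero.
\end{theorem}

For $Y=X$ this is due to Popa and Schnell \cite{PS}, and to Zhang \cite{Zh} when $K_X$ is ample.
Applying their theorem to $Y$ does not give Theorem \ref{thm:zeros}: the induced one-form on $Y$ can vanish at ramification points where the section of $\pi^*\Omega^1_X$ does not.

The second fact is that the top Chern form of the cotangent bundle, for the Hodge metric, is positive at every point (Lemma \ref{lem:hodge}).
This shows that every component of the zero locus contributes a positive number, however singular it is.
It also gives the following criterion, from which we deduce case (3).

\begin{theorem}\label{thm:period}
Assume that $X$ carries a large representation over some field.
Let $p:X\to\Gamma\backslash D$ be the period map of a polarized integral variation of Hodge structure with torsion-free monodromy group $\Gamma$.
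If a general fibre of $X\to p(X)$ has nonzero Euler characteristic, then (B) holds.
\end{theorem}

Here is a typical application of case (3). For the non-strict inequality on universal abelian varieties, see \cite{AP}.

\begin{corollary}\label{cor:kuga}
Let $X$ be a smooth projective variety with a finite morphism to the universal family over a fine moduli space of polarized abelian varieties.
Then $e(X)\neq 0$ if and only if $X$ is of general type.
\end{corollary}

It is not enough in Theorem \ref{thm:main} to require largeness along subvarieties through a general point.

\begin{example}
A smooth theta divisor in an abelian fourfold has Euler characteristic $-24$.
Its blow-up in twelve points is a threefold of general type with $e=0$.
A general character of the fundamental group has infinite image on every curve that does not lie in an exceptional divisor.
\end{example}

\begin{remark}
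We do not answer Question \ref{question} for all representations.
The implication (A) $\Rightarrow$ (B) remains open for non-semisimple complex representations that fall neither under (3) nor under Theorem \ref{thm:period}.
We prove (B) $\Rightarrow$ (A) for all large complex representations, but not in positive characteristic.
\end{remark}

\subsection*{Notation}
Varieties and subvarieties are irreducible and defined over $\C$.
We identify a vector bundle with its total space, and write $0^!$ for intersection with the zero section.
The tautological one-form on $T^*X$ is denoted by $\lambda$.
A differential form \emph{vanishes on} a subvariety if it pulls back to zero on the smooth locus.
It then vanishes on all smaller subvarieties, as one sees by lifting them to a resolution.
A section of $\pi^*\Omega^1_X$ induces a one-form on every smooth projective variety mapping to $Y$, and this form is closed by Hodge theory.

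\section{Proof of Theorem \ref{thm:zeros}}

We use a cyclic cover, as in \cite{PS} and in Villadsen's proof of the Popa--Schnell theorem by classical Hodge theory \cite{Vi}.
The Hodge-theoretic input is the following.
For a holomorphic one-form $\omega$ on a compact K\"ahler manifold $W$, the spectral sequence
$$
E_1^{a,b}=H^b(W,\Omega_W^a)\ \Rightarrow\ \mathbb H^{a+b}\bigl(W,(\Omega_W^\bullet,\omega\wedge)\bigr)
$$
degenerates at $E_2$.
This is \cite[Proposition 3.7]{GL}; see \cite[Sections 2.2 and 4.2]{Sch} for the use of this degeneration, and of the top term of the complex, in the study of zeros of one-forms.
For $n=\dim W$, the term $E_2^{n,0}$ gives
\begin{equation}\label{eq:kernel}
\ker\Bigl(H^0(W,K_W)\to \mathbb H^n\bigl(W,(\Omega_W^\bullet,\omega\wedge)\bigr)\Bigr)=\omega\wedge H^0(W,\Omega_W^{n-1}).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:zeros}]
Suppose that $\eta\in H^0(Y,\pi^*\Omega_X^1)$ has no zero.
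This property survives pullback, so we may replace $Y$ by any generically finite cover.

Since $K_X$ is big, there are an integer $m\geq 2$ and a very ample line bundle $H$ such that $K_X^m\otimes H^{-1}$ has a nonzero section.
After a Bloch--Gieseker cover \cite[Theorem 4.1.10]{La}, we have $\pi^*H=B^m$ for a line bundle $B$ on $Y$.
We then extract an $m$-th root of the above section, pass to an irreducible component, and resolve singularities.
Thus we may assume that $Y$ is smooth and that there is a nonzero section
$$
s\in H^0(Y,\pi^*K_X\otimes B^{-1}).
$$

The bundle $B^m$ is big and globally generated, so $|B^m|$ contains a smooth nonzero divisor.
Let $f:W\to Y$ be the cyclic cover of degree $m$ branched along it, and put $\varphi=\pi\circ f$.
Then $W$ is a smooth projective variety.
The reduced ramification divisor $R$ is smooth, is cut out by a section $r$ of $f^*B$, and satisfies $\mathcal O_W(mR)=\varphi^*H$.
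A generator $g$ of the Galois group fixes $R$ pointwise, and $g^*r=\zeta r$ for a primitive $m$-th root of unity $\zeta$.

Let $t\in H^0(W,K_W)$ be the image of $r\cdot f^*s\in H^0(W,\varphi^*K_X)$.
Then $t\neq 0$ and $g^*t=\zeta t$.
Let $\omega$ be the $g$-invariant one-form on $W$ induced by $\eta$.
Pullback of forms gives a morphism of complexes
$$
(\varphi^*\Omega_X^\bullet,f^*\eta\wedge)\longrightarrow(\Omega_W^\bullet,\omega\wedge).
$$
The first complex is exact because $\eta$ has no zero, and $t$ comes from its top term.
Hence $t$ maps to zero in $\mathbb H^n$ of the second complex.
By (\ref{eq:kernel}), we have $t=\omega\wedge\alpha$ for a holomorphic $(n-1)$-form $\alpha$.
Replacing $\alpha$ by its projection to the $\zeta$-eigenspace, we may assume that $g^*\alpha=\zeta\alpha$.

As $g$ is the identity on $R$ and $\zeta\neq1$, the form $\alpha$ vanishes on $R$.
Let $\omega_H$ be a K\"ahler form in $c_1(H)$.
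Since $\alpha$ is closed,
$$
\int_W (\sqrt{-1})^{(n-1)^2}\alpha\wedge\bar\alpha\wedge\varphi^*\omega_H
=m\int_R(\sqrt{-1})^{(n-1)^2}\alpha\wedge\bar\alpha=0 .
$$
The integrand on the left is non-negative, and it is positive wherever $\varphi$ is \'etale and $\alpha\neq0$.
So $\alpha=0$, which contradicts $t\neq 0$.
\end{proof}

\section{The cases of semisimple representations and of positive characteristic}

\subsection{The top Chern form of the Hodge metric}
We begin with linear algebra.
In the next lemma, each of the two sums by itself has a sign for a known reason, namely Nakano or dual Nakano positivity \cite{Fi}.
To treat them together we use a Gaussian integral and a quaternionic determinant.
Physicists use the same device to avoid the sign problem in fermionic Monte Carlo integrals \cite{WZ}.

\begin{lemma}\label{lem:linear}
Let $h^a$ be finitely many Hermitian $d\times d$ matrices and $A^b$ finitely many complex symmetric $d\times d$ matrices. Put
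$$
B_{ijkl}=\sum_a h^a_{ij}h^a_{kl}+\sum_b A^b_{ik}\overline{A^b_{jl}} .
$$
Assume that the first sum is symmetric in $i$ and $k$, and that some real linear combination of the $h^a$ is invertible. Then
$$
\det\Bigl(\sum_{i,j}B_{ijkl}\,dz^i\wedge d\bar z^j\Bigr)_{k,l}=c\cdot\prod_i dz^i\wedge d\bar z^i\quad\text{with } c>0 .
$$
\end{lemma}

\begin{proof}
We work in the exterior algebra on $4d$ generators $\psi^i,\bar\psi^i,\chi^i,\bar\chi^i$, and write $[x]$ for the coefficient of $\prod_i\psi^i\bar\psi^i\prod_k\chi^k\bar\chi^k$ in $x$.
For a matrix $\Theta$ with commuting entries, the coefficient of $\prod_k\chi^k\bar\chi^k$ in $\exp(\sum\Theta_{kl}\chi^k\bar\chi^l)$ is $\det\Theta$.
Hence
$$
c=[\exp\beta],\qquad \beta=\sum B_{ijkl}\,\psi^i\bar\psi^j\chi^k\bar\chi^l .
$$

Let $x_a$ be real and $y_b$ complex standard Gaussian variables, all independent.
For even elements $u,v$ we have $\mathbb E\exp(x_au)=\exp(u^2/2)$ and $\mathbb E\exp(y_bu+\bar y_bv)=\exp(uv)$.
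Put $H=\sum x_ah^a$, $A=\sum y_bA^b$ and
$$
Q=\sum H_{ij}(\psi^i\bar\psi^j+\chi^i\bar\chi^j)+\sum A_{ik}\psi^i\chi^k+\sum \overline{A_{jl}}\,\bar\chi^l\bar\psi^j .
$$
The symmetry assumption gives $\sum_a(\sum h^a_{ij}\psi^i\bar\psi^j)^2=0$, and likewise for $\chi$.
Therefore $\mathbb E\exp Q=\exp\beta$.

Now $Q$ is bilinear in $(\psi,\bar\chi)$ and $(\bar\psi,\chi)$, with matrix $\bigl(\begin{smallmatrix}H&A\\ \bar A&-\bar H\end{smallmatrix}\bigr)$.
Since $\prod\bar\chi^k\chi^k=(-1)^d\prod\chi^k\bar\chi^k$, we obtain
$$
c=\mathbb E[\exp Q]=\mathbb E\det\begin{pmatrix}H&A\\-\bar A&\bar H\end{pmatrix}.
$$
The last matrix commutes with the antilinear map $J(u,v)=(\bar v,-\bar u)$, and $J^2=-1$.
So its non-real eigenvalues come in conjugate pairs and its real eigenvalues have even multiplicity.
Its determinant is thus non-negative.
For $y=0$ the determinant equals $(\det H)^2$, which is not identically zero.
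Hence $c>0$.
\end{proof}

Let $(E,\theta)$ be the Higgs bundle of a polarized complex variation of Hodge structure on a complex manifold $M$.
We view $\theta$ as a map $T_M\to\End(E)$; it is the differential of the period map.
The Hodge metric induces the metric $\langle P,Q\rangle=\tr(PQ^*)$ on $\End(E)$.

\begin{lemma}\label{lem:hodge}
Let $d=\dim M$ and assume that $\theta$ is injective at every point.
Equip $\mathcal S=\theta(T_M)\subset\End(E)$ with the induced metric.
Then the Chern form $c_d(\mathcal S^\vee)$ is a positive volume form on $M$.
\end{lemma}

\begin{proof}
Fix a point, and choose coordinates such that the $\theta_i=\theta(\partial/\partial z^i)$ are orthonormal there.
Let $\nabla$ be the Chern connection of $E$ and $F$ its curvature.
Flatness of $\nabla+\theta+\theta^*$ gives
$$
[\theta_i,\theta_k]=0,\qquad \nabla_i\theta_k=\nabla_k\theta_i,\qquad F_{i\bar j}=-[\theta_i,\theta_j^*].
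$$
By the formula for the curvature of a subbundle,
$$
B_{ijkl}:=-\langle F^{\mathcal S}_{i\bar j}\theta_k,\theta_l\rangle
=\tr\bigl([[\theta_i,\theta_j^*],\theta_k]\,\theta_l^*\bigr)+\bigl\langle(\nabla_i\theta_k)^\perp,(\nabla_j\theta_l)^\perp\bigr\rangle ,
$$
where $\perp$ denotes projection to the orthogonal complement of $\mathcal S$.
Moreover, $c_d(\mathcal S^\vee)$ is the determinant of the matrix $\frac{\sqrt{-1}}{2\pi}\sum_{i,j} B_{ijkl}\,dz^i\wedge d\bar z^j$.
It remains to check the hypotheses of Lemma \ref{lem:linear}.

In an orthonormal basis, the second term is $\sum_b A^b_{ik}\overline{A^b_{jl}}$, and the $A^b$ are symmetric because $\nabla_i\theta_k=\nabla_k\theta_i$.
The first term is symmetric in $i$ and $k$, by the Jacobi identity and $[\theta_i,\theta_k]=0$.
It equals
$$
\tr\bigl([\theta_i,\theta_j^*][\theta_k,\theta_l^*]\bigr)=\sum_a h^a_{ij}h^a_{kl},\qquad h^a_{ij}:=\tr\bigl([\theta_i,\theta_j^*]P_a\bigr),
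$$
where the $P_a$ form an orthonormal basis of the real vector space of Hermitian endomorphisms.
The matrices $h^a$ are Hermitian.
Finally, let $P$ be the Hermitian endomorphism that multiplies the $p$-th Hodge bundle by $p$.
Then $[P,\theta_i]=-\theta_i$, so
$$
\tr\bigl([\theta_i,\theta_j^*]P\bigr)=\tr\bigl([P,\theta_i]\theta_j^*\bigr)=-\delta_{ij}.
$$
Thus minus the identity matrix is a real linear combination of the $h^a$.
\end{proof}

\subsection{Cones in the cotangent bundle}
By a \emph{Lagrangian cone} we mean an $n$-dimensional conic subvariety of $T^*X$ on which $\lambda$ vanishes.
The next lemma is a version of the vanishing cycle construction for multivalued one-forms in \cite{DW}.

\begin{lemma}\label{lem:cone}
Let $\pi:Y\to X$ be a finite surjective morphism of projective varieties, and let $\eta\in H^0(Y,\pi^*\Omega^1_X)$ have non-empty zero scheme $Z(\eta)$.
Then there are Lagrangian cones $C_1,\dots,C_l$ lying over $\pi(Z(\eta))$, with $l\geq1$, and integers $m_i\geq1$ such that
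$$
\deg(\pi)\cdot(-1)^ne(X)=\sum_i m_i\deg 0^![C_i].
$$
\end{lemma}

\begin{proof}
Let $C\subset\pi^*T^*X$ be the normal cone of $Z(\eta)$ in $Y$.
It is non-empty and of pure dimension $n$, and $\deg0^![C]=\int_Yc_n(\pi^*\Omega_X^1)$ by \cite[Section 14.1]{Fu}.
Let $\sum m_i[C_i]$ be the pushforward of $[C]$ under the finite map $\pi^*T^*X\to T^*X$.
We only need to show that $\lambda$ vanishes on the $C_i$.

Let $\mathcal M\subset\pi^*T^*X\times\C$ be the closure of $\{(\eta(y)/t,t)\mid y\in Y,\ t\neq0\}$.
Its fibre over $t=0$ is $C$ \cite[Remark 5.1.1]{Fu}.
On the smooth locus of the normalization of $\mathcal M$ we have $t\lambda=\eta$.
Since $\eta$ is closed, $dt\wedge\lambda+t\,d\lambda=0$.
Near a general point of a component of $\{t=0\}$, we can write $t=u^a$ for a local coordinate $u$.
Then $a\,du\wedge\lambda+u\,d\lambda=0$, and so $\lambda$ vanishes on $\{u=0\}$.
\end{proof}

Now let $(E,\theta)$ be the Higgs bundle of a polarized complex variation of Hodge structure on $X$.
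Call a subvariety $Z\subset X$ \emph{$\theta$-finite} if, for every subvariety $Z'\subset Z$, the map $\theta$ is injective on the tangent space of $Z'$ at a general point.

\begin{proposition}\label{prop:positive}
If $C\subset T^*X$ is a Lagrangian cone whose image in $X$ is $\theta$-finite, then $\deg0^![C]>0$.
\end{proposition}

\begin{proof}
Let $\mathcal E=\End(E)^\vee$, of rank $r$, and let $q:\mathcal E\to T^*X$ be the dual of $\theta$.
This is a morphism of smooth varieties, and $C$ has codimension $n$.
So every irreducible component $C'$ of the non-empty cone $q^{-1}(C)$ has dimension at least $r$.

Let $Z'\subset X$ be the image of $C'$ and put $d=\dim Z'$.
The form $q^*\lambda$ vanishes on $C'$, and $C'\to Z'$ is a submersion at a general point $(z,\xi)$.
Hence $\xi$ annihilates $\theta(T_zZ')$, which has dimension $d$.
It follows that $\dim C'=r$, and that $C'$ is the closure of the rank $r-d$ bundle $\theta(T_{Z'})^\perp$ over a dense open subset of $Z'$.

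In particular, the intersection $q^{-1}(C)$ is proper.
So the refined pullback $q^![C]$ is a sum of the cycles $[C']$ with positive coefficients \cite[Proposition 7.1]{Fu}.
As $q$ maps the zero section to the zero section, we have $0^![C]=0^!q^![C]$.
It therefore suffices to show that $\deg0^![C']>0$.

Choose a resolution $\mu:\hat Z\to Z'$ on which $\theta(T_{Z'})$ extends to a subbundle $\mathcal S\subset\mu^*\End(E)$.
Its annihilator $\mathcal S^\perp\subset\mu^*\mathcal E$ maps properly and birationally onto $C'$, and $\mu^*\mathcal E/\mathcal S^\perp=\mathcal S^\vee$.
Hence
\begin{equation}\label{eq:nash}
\deg0^![C']=\int_{\hat Z}c_d(\mathcal S^\vee).
\end{equation}
For $d=0$ this is $1$.
For $d>0$, the Chern form of the Hodge metric is smooth on $\hat Z$, and it is positive on a dense open subset by Lemma \ref{lem:hodge}.
\end{proof}

\subsection{Multivalued one-forms associated to representations}
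We need two results from the theory of Shafarevich morphisms.
Write $Z^\nu$ for the normalization of $Z$.

The first concerns a reductive representation $\tau$ of $\pi_1(X)$ over a non-archimedean local field.
There are a finite surjective morphism $\pi:Y\to X$ from a normal projective variety and sections $\eta_1,\dots,\eta_m\in H^0(Y,\pi^*\Omega_X^1)$ with the following property.
If all $\eta_j$ vanish on a subvariety $Z\subset Y$, then $\tau$ is bounded on $\pi_1(\pi(Z)^\nu)$.
The $\eta_j$ are the branches of the multivalued one-form of $\tau$; see \cite{Ey,CDY} and \cite[Proposition 2.10 and its proof]{DW}.

The second is due to Eyssidieux \cite{Ey} and Deng--Yamanoi--Katzarkov \cite[Section 3]{DYK} in case (1), and to Deng--Yamanoi \cite{DY} in case (2).
It is also the input for cases (i) and (ii) in \cite[Section 1.1]{DW}.

\begin{theorem}\label{thm:shaf}
Let $\rho$ be as in case (1) or (2) of Theorem \ref{thm:main}.
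There are reductive representations $\tau_1,\dots,\tau_s$ of $\pi_1(X)$ over non-archimedean local fields, and in case (1) a polarized complex variation of Hodge structure $\mathbb L$ on $X$, such that the following holds for every subvariety $Z\subset X$ with all $\tau_i$ bounded on $\pi_1(Z^\nu)$.
In case (1), the pullback of $\mathbb L$ to $Z^\nu$ has discrete monodromy and contains the pullback of $\rho$ as a direct summand.
In case (2), the image of $\pi_1(Z^\nu)$ under $\rho$ is finite.
\end{theorem}

Let $(E,\theta)$ be the Higgs bundle of $\mathbb L$ in case (1), and put $E=0$ in case (2).
Choose a finite cover $\pi:Y\to X$, with $Y$ a normal projective variety, that dominates the covers attached to all $\tau_i$.
Let $V\subset H^0(Y,\pi^*\Omega_X^1)$ be the span of the pullbacks of all their branches.

\begin{lemma}\label{lem:general}
Let $\eta\in V$ be general and let $Z$ be an irreducible component of $Z(\eta)$. Then $\pi(Z)$ is $\theta$-finite.
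\end{lemma}

\begin{proof}
We first show that every element of $V$ vanishes on $Z$.
Choose a basis $\eta_1,\dots,\eta_m$ of $V$, with dual coordinates $c_1,\dots,c_m$.
Let $I$ be an irreducible component of $\{(y,\eta)\in Y\times V\mid\eta(y)=0\}$ that dominates $V$.
The one-form $\sum c_j\eta_j$ vanishes on $I$.
The $\eta_j$ are closed on the smooth locus of $I$, so $\sum dc_j\wedge\eta_j$ vanishes there too.
At a point where $I\to V$ is a submersion, the $dc_j$ are linearly independent.
Contracting with a tangent vector $v$ to the fibre gives $\sum\eta_j(v)\,dc_j=0$, hence $\eta_j(v)=0$ for all $j$.
Such points are dense in a general fibre of $I\to V$, which proves the claim.

Consequently all $\tau_i$ are bounded on $\pi_1(\pi(Z)^\nu)$.
In case (2), Theorem \ref{thm:shaf} and largeness show that $\pi(Z)$ is a point.
In case (1), the monodromy of $\mathbb L$ on $\pi(Z)^\nu$ is discrete.
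So the period map is a holomorphic map from $\pi(Z)^\nu$ to the quotient of the period domain by the monodromy group.
If it contracted a curve, then the monodromy of $\mathbb L$ along that curve would be discrete and would lie in a compact group.
Then $\rho$ would have finite image along the curve, contrary to largeness.
The period map is therefore finite, and so it is generically an immersion on every subvariety.
\end{proof}

\subsection{Cases (1) and (2) of Theorem \ref{thm:main}}\label{subsec:12}
Let $X$ be of general type; we may assume that $n>0$.
Take a general $\eta\in V$, where $\eta=0$ if $V=0$.
By Theorem \ref{thm:zeros}, the scheme $Z(\eta)$ is non-empty.
By Lemma \ref{lem:cone}, the number $\deg(\pi)(-1)^ne(X)$ is a non-empty sum of positive multiples of numbers $\deg0^![C_i]$.
The images of the $C_i$ in $X$ are $\theta$-finite by Lemma \ref{lem:general}.
So each of these numbers is positive by Proposition \ref{prop:positive}, and (B) follows.\qed

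\section{Proof of Theorem \ref{thm:period} and end of the proof of Theorem \ref{thm:main}}

\subsection{Proof of Theorem \ref{thm:period}}
We use \cite[Theorem 1.3]{DW}: if $X$ carries a large representation over any field, then every perverse sheaf on $X$ has non-negative Euler characteristic.
As in \cite{AW}, we compute $e(X)$ on the manifold $M=\Gamma\backslash D$.
For characteristic cycles and vanishing cycles we refer to \cite[Chapter 4]{Di}.

Choose Whitney stratifications of $X$ and $M$ such that $p$ maps each stratum of $X$ submersively onto a stratum of $M$ \cite[Part I, Section 1.7]{GM}.
Let $T_0=p(X),T_1,\dots,T_l$ be the closures of the strata contained in $p(X)$.
The characteristic cycle of $\mathcal P=Rp_*\C_X[n]$ has the form $\sum m_i[T^*_{T_i}M]$.
Kashiwara's index theorem gives
\begin{equation}\label{eq:index}
(-1)^ne(X)=\sum_i m_i\deg0^![T^*_{T_i}M].
\end{equation}

Each $T_i$ is the image of a subvariety of $X$, so it is horizontal.
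Let $\hat T_i$ be a resolution of its Nash blow-up, with Nash bundle $\mathcal S$.
Then $\mathcal S$ is a subbundle of the horizontal tangent bundle, hence of the endomorphism bundle of the sum of the Hodge bundles.
As in (\ref{eq:nash}), we have $\deg0^![T^*_{T_i}M]=\int_{\hat T_i}c_{\dim T_i}(\mathcal S^\vee)$.
This is positive by Lemma \ref{lem:hodge}, applied to the smooth locus of $T_i$.

Next we show that $m_i\geq0$.
Let $(t,\xi)$ be a general point of $T^*_{T_i}M$.
Choose a holomorphic germ $h$ at $t$, with $h(t)=0$, such that the graph of $dh$ meets $T^*_{T_i}M$ transversally at $(t,\xi)$.
Let $\phi$ denote the vanishing cycle functor, normalized to preserve perversity.
Then $m_i$ is the Euler characteristic of the stalk $(\phi_h\mathcal P)_t$, and proper base change gives
$$
m_i=\chi\bigl(p^{-1}(t),\phi_{h\circ p}\C_X[n]\bigr).
$$
If $x$ is a critical point of $h\circ p$, then $dh$ annihilates the tangent space of the stratum through $p(x)$.
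For $p(x)$ near $t$, this forces $p(x)=t$.
So $\phi_{h\circ p}\C_X[n]$ is supported on the compact set $p^{-1}(t)$, and its extension by zero is a perverse sheaf on $X$.
The theorem of Deng and Wang now gives $m_i\geq0$.

Finally, $m_0=(-1)^{n-\dim T_0}e(F)$ for a general fibre $F$.
This is nonzero by assumption, hence positive, and (\ref{eq:index}) proves the theorem.\qed

\subsection{Case (3) of Theorem \ref{thm:main}}
Let $X$ be of general type.
After a finite \'etale cover, the integral variation in (3) has torsion-free monodromy; let $p$ be its period map.
Let $F$ be a connected component of a very general fibre of $X\to p(X)$.
Then $F$ is smooth and of general type.
By Theorem \ref{thm:period}, it suffices to show that $(-1)^{\dim F}e(F)>0$.

The monodromy of the variation along $F$ is finite, hence trivial.
So the restriction of $\rho$ to $\pi_1(F)$ is unipotent, and it is still large.
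Suppose that the Albanese map of $F$ contracts a curve $C$.
Then $H_1(C^\nu,\mathbb Q)\to H_1(F,\mathbb Q)$ is zero.
By strictness of morphisms of mixed Hodge structures on Malcev Lie algebras, $\pi_1(C^\nu)$ then has trivial image in every torsion-free nilpotent quotient of $\pi_1(F)$; see \cite{Ka}.
This contradicts largeness, so the Albanese map of $F$ is finite.
A character $\pi_1(F)\to\C^*$ that is faithful on $H_1(F,\Z)/\text{torsion}$ is therefore large.
Section \ref{subsec:12}, applied to this character, gives the required inequality.\qed

\subsection{The converse implication}
The following consequence of the structure theorem in \cite{CCE} completes the proof of Theorem \ref{thm:main}.

\begin{proposition}
If $X$ carries a large complex representation $\rho$ and is not of general type, then $e(X)=0$.
\end{proposition}

\begin{proof}
Campana, Claudon and Eyssidieux \cite{CCE} show that, after a finite \'etale cover, the Shafarevich variety of a complex linear representation is bimeromorphic to a compact K\"ahler manifold $W$ with a smooth torus fibration over a manifold of general type.
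We replace $X$ by this cover.
As $\rho$ is large, $W$ is birational to $X$, and in particular projective.
The tori have positive dimension because $X$ is not of general type.
Largeness also implies that $X$ has no rational curves, so the birational map is a morphism $\mu:W\to X$.

Let $T\subset W$ be a general fibre.
The image $N$ of $\pi_1(T)$ in $G=\rho(\pi_1(X))$ is infinite and normal.
Finitely generated linear groups are residually finite, so $G$ has a finite quotient $Q$ in which the image $\bar N$ of $N$ is nontrivial.
The representation $\C[Q]/\C[Q]^{\bar N}$ defines a nonzero local system $L$ on $X$.
Its pullback to $T$ is a sum of nontrivial rank one local systems, and so has no cohomology.
The Leray spectral sequence gives $H^*(W,\mu^*L)=0$.
Since $\mu$ has degree one, $\mu^*$ is injective on cohomology.
Hence $H^*(X,L)=0$, and $\operatorname{rk}(L)\cdot e(X)=0$.
\end{proof}

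\begin{proof}[Proof of Corollary \ref{cor:kuga}]
Let $g$ be the relative dimension of the universal family.
Its universal cover is $\C^g\times\mathbb H_g$, where $\mathbb H_g$ is the Siegel upper half-space.
Its fundamental group has a faithful affine representation $\rho$ in $\GL_{2g+1}(\mathbb Q)$.
The semisimplification of $\rho$ is the sum of the standard variation of Hodge structure and a trivial one.
As $\C^g\times\mathbb H_g$ contains no compact curves, the pullback of $\rho$ to $X$ is large.
So case (3) of Theorem \ref{thm:main} applies.
\end{proof}

\end{document}
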